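\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Ainf}{$A_\infty$}
\newcommand{\Linf}{$L_\infty$}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hol}{hol}

\title{The Poincar\'e--Birkhoff--Witt isomorphism for \Linf-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the cobar construction $\Omega CL$ of the
  Chevalley--Eilenberg coalgebra of an \Linf-algebra $L$ is naturally
  isomorphic, as a dg coalgebra, to the tensor product of $SL$ with
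  the tensor algebra of a contractible complex. We deduce a formula
  for each product of the enveloping \Ainf-algebra, as the integral
  over an associahedron of the exponential of a non-associative
  Campbell--Hausdorff series. This makes $SL$ an algebra over the
  associahedra in cocommutative dg coalgebras. We also prove that the
  enveloping algebra cannot be made a functor on \Linf-morphisms.
\end{abstract}

If $L$ is a differential graded (dg) Lie algebra over a field of
characteristic zero, symmetrization is a natural isomorphism of dg
coalgebras from $SL$ to $UL$ (Quillen \cite{Quillen}). Under this
isomorphism, the product of $UL$ is given by the Campbell--Hausdorff
series: $e^xe^y=e^{x*y}$. This paper extends both statements to
\Linf-algebras.

For an \Linf-algebra $L$, the place of $UL$ is taken by the dg
bialgebra $\Omega CL$ (Hinich and Schechtman \cite{HS}). Baranovsky
\cite{Baranovsky} contracted $\Omega CL$ onto $SL$, and so made $SL$
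into an \Ainf-algebra, the enveloping algebra of $L$. Getzler
\cite{Getzler} made such a contraction explicit, by perturbing a
homotopy of de~Wilde and Lecomte \cite{dWL} for the abelian case;
Dippell et al.\ \cite{DESW} found another homotopy for that case.
Khoroshkin and Tamaroff \cite{KT} showed that Baranovsky's algebra
agrees up to quasi-isomorphism with those of Lada and Markl \cite{LM}
and Moreno-Fern\'andez \cite{MF}. These results compare $\Omega CL$
with $SL$ up to homotopy, and the brackets enter the products through
a perturbation series. Baranovsky left two questions open: in what
operadic sense the enveloping algebra is a Hopf algebra, and whether
it can be made a functor on \Linf-morphisms.

Our first result replaces the contraction by an isomorphism. Let
$W\subset\Omega CL$ be spanned by the polarizations of the elements
$\ad(x)^n\<x\wedge a\>$, where $x\in L$, $n\ge0$, and $a$ has positive
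exterior degree. We show that multiplication
\begin{equation*}
  SL\otimes T(W\oplus\delta W) \longrightarrow \Omega CL
\end{equation*}
is an isomorphism of dg coalgebras (Theorem~\ref{PBW}). This gives a
contraction in which the inclusion and the projection are both
morphisms of coalgebras, and the projection is a morphism of left
modules. We compute this contraction for every \Linf-algebra
(Theorem~\ref{explicit}). As with the classical Campbell--Hausdorff
series, the formulas are given by solutions of explicit ordinary
differential equations.

We then compute all of the products of the enveloping algebra
(Theorem~\ref{products}):
\begin{equation*}
  m_n\bigl(e^{x_1},\ldots,e^{x_n}\bigr)
  = (-1)^n \int_{K_n} e^{Z_n(x_1,\ldots,x_n)} .
\end{equation*}
Here $K_n$ is the associahedron, and $Z_n$ is an explicit word in a
single non-associative product $x*y$. For example, $Z_2=x_1*x_2$ and
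\begin{equation*}
  Z_3 = \bigl((1-t)x_1\bigr)*\bigl(((tx_1)*x_2)*x_3\bigr) , \qquad 0\le t\le1 .
\end{equation*}
The product $*$ involves the differential of its arguments, so $Z_n$
is a differential form on $K_n$. The integrands are group-like and
respect the operad structure of the associahedra
(Theorem~\ref{Hopf}), which answers Baranovsky's first question. In
the setting of $\infty$-categories, the enveloping algebra is known to
be a cocommutative Hopf algebra \cite{GR,Heine}; what is new here is
an explicit structure on the complex $SL$ itself.

One would like more: a functor on all \Linf-morphisms, and a coproduct
that is strictly multiplicative for some tensor product of
\Ainf-algebras. We prove that neither exists. It was known that
Baranovsky's formula for morphisms does not preserve composition (see
\cite{Saleh}). Theorem~\ref{nofunctor} shows that no other assignment
does, even on dg Lie algebras of dimension at most four. This answers
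his second question.

Several of our tools are borrowed. The proof of Theorem~\ref{PBW}
follows Schreier's method for subgroups of free groups, and its use of
the Koszul complex is close to \cite{DESW}. For a Lie algebra, the
action of Theorem~\ref{explicit} is the classical one with Bernoulli
numbers as coefficients (see \cite{Petracci}, and \cite{FM} for the
related brackets on a mapping cone). Holonomy with values in
$\Omega CL$ was studied by Arias Abad and Sch\"atz \cite{AS}.
Campbell--Hausdorff products for \Linf-algebras were defined by
filling horns in \cite{Lie,RV}; ours is defined by a differential
equation instead. The model of the associahedra that we use is due to
Iwase and Mimura \cite{IM,Iwase}.

\subsection*{Summary of Paper}

\S1 describes $\Omega CL$ by generating functions, which take care of
the signs.

\S2 proves the Poincar\'e--Birkhoff--Witt isomorphism.

\S3 defines the product $*$ and computes the contraction.

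\S4 computes the products of the enveloping algebra, and \S5 its Hopf
structure.

\S6 proves the two impossibility results.

\section{Generating functions for the cobar construction}

The ground field $\F$ has characteristic zero, differentials have
degree $1$, and the suspension $s$ has degree $-1$. Unlike
\cite{Getzler}, we keep units and counits. Thus
\begin{equation*}
  SL=\bigoplus_{k\ge0}S^kL , \qquad
  \Lambda L=S(sL)=\bigoplus_{k\ge0}\Lambda_kL .
\end{equation*}
We write $v\wedge a$ for $(sv)a$, and $\bar\Lambda L$ for the sum of
the $\Lambda_kL$ with $k>0$.

Let $V=s^{-1}\bar\Lambda L$, with summands $V_k=s^{-1}\Lambda_kL$, and
write $\<a\>=s^{-1}a$. We identify $V_1$ with $L$. As a graded
bialgebra, $A=\Omega CL$ is the tensor algebra $TV$, with $V$
primitive. The product of $\<a_1\>,\ldots,\<a_k\>$ is written
$\<a_1|\ldots|a_k\>$. We grade $A$ by \emph{weight}, giving $V_k$ the
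weight $k$.

A \emph{test algebra} is a dg commutative algebra $R$ with a nilpotent
dg ideal $\m$. Put $\g=\m\otimes L$. Linear maps are extended over $R$
by the Koszul sign rule, and differentials include the differential of
$R$. If $\Omega$ is a dg commutative algebra, then $\Omega\otimes R$
is a test algebra with ideal $\Omega\otimes\m$. We often take
$\Omega=\Omega_1=\F[t,dt]$.

An element $x\in\g^0$ has an exponential $e^x\in R\otimes SL$, and an
element $y\in\g^1$ has an exponential $e^{sy}\in R\otimes\Lambda L$.
Linear maps on $SL$ and $\Lambda L$ are determined by their values on
exponentials, and for $SL$ it suffices to let $x$ be a cocycle.
Indeed, if $E\subset L$ is a finite-dimensional subcomplex, the dual
of $S^{\le N}E$ is a test algebra with a tautological cocycle $x$, for
which $e^x$ is the inclusion of $S^{\le N}E$ in $SL$. Every cocycle in
$\g^0$ is an image of one of these. Hence a morphism of complexes
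$(SL)^{\otimes n}\to M$ is the same as a rule, natural in $R$, that
assigns a cocycle of degree $0$ in $R\otimes M$ to cocycles
$x_1,\ldots,x_n\in\g^0$.

For $y\in\g^1$, let $\theta(y)=\<e^{sy}-1\>$. Its derivative is the
$R$-linear map
\begin{equation*}
  \theta'(y)z=\<z\wedge e^{sy}\> .
\end{equation*}
The brackets of $L$ form a linear map $\ell:V\to L$ of degree $1$ that
vanishes on $V_1$. Put
\begin{equation*}
  q(y)=\ell\theta(y)=\sum_{k\ge2}\frac{1}{k!}[y,\ldots,y] , \qquad
  q'(y)=\ell\theta'(y) , \qquad F(y)=dy+q(y) .
\end{equation*}
If $F(y)=0$, we call $y$ a Maurer--Cartan element. The axioms of an
\Linf-algebra are equivalent to the Bianchi identity
\begin{equation}
  \label{Bianchi}
  dF(y)+q'(y)F(y)=0 .
\end{equation}
The differential of $A$ is the derivation determined by
\begin{equation}
  \label{delta}
  \delta\theta(y)+\theta(y)^2=\theta'(y)F(y) .
\end{equation}
It is a coderivation, since $\theta(y)^2$ is primitive. We have
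$\delta=\delta_0+d+\mu$, where $\delta_0\theta(y)=-\theta(y)^2$, the
term $d$ is induced by the differential of $L$, and $\mu$ is induced
by the brackets. The first two preserve the weight, and $\mu$ lowers
it.

For $x\in\g^0$, we have $x\wedge x=0$. It follows that
\begin{equation}
  \label{alt}
  \theta'(y+\eta x)x=\theta'(y)x , \qquad q'(y+\eta x)x=q'(y)x ,
  \qquad \eta\in R^1 .
\end{equation}

Finally, let $g:SL\to TL\subset A$ be symmetrization, so that $g(e^x)$
is the exponential of $x$ in $R\otimes A$. It is a morphism of dg
coalgebras.

\section{The Poincar\'e--Birkhoff--Witt isomorphism}

The algebra $\Lambda L\otimes SL=S(sL\oplus L)$ has two derivations of
square zero, defined on $v\in L$ by
\begin{equation*}
  \partial(sv)=v , \quad \partial v=0 , \qquad \kappa v=sv , \quad \kappa(sv)=0 .
\end{equation*}
Their graded commutator is multiplication by the weight. Hence
\begin{equation*}
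  \Lambda L\otimes SL=\F\oplus\im\kappa\oplus\partial(\im\kappa) ,
\end{equation*}
and $\partial$ is injective on $\im\kappa$. Put
$N=\kappa(\bar\Lambda L\otimes SL)$. Separating exterior degrees, we
obtain
\begin{equation}
  \label{Q}
  N\oplus\partial N = Q :=
  \ker\bigl(\partial|_{\Lambda_1L\otimes SL}\bigr)
  \oplus \bigoplus_{k\ge2}\Lambda_kL\otimes SL .
\end{equation}

Define $\chi:\Lambda_{\ge2}L\otimes SL\to A$ by
\begin{equation*}
  \chi(a\otimes e^x)=g(e^{-x})\<a\>g(e^x)=e^{-\ad(x)}\<a\> ,
\end{equation*}
and let $W=\chi(N)$. Since
$\kappa(a\otimes e^x)=(x\wedge a)\otimes e^x$, this is the space
described in the introduction. It depends only on the graded vector
space $L$. It is graded by weight, stable under $d$, consists of
primitive elements, and contains $V_k$ for $k\ge2$.

Let $J=AW$ be the left ideal generated by $W$. We have
$\<x\wedge a\>g(e^x)=g(e^x)\,\chi\kappa(a\otimes e^x)$. Rescaling $x$,
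we see that
\begin{equation}
  \label{J}
  \<x\wedge a\>\,x^n\in R\otimes J , \qquad
  x\in\g^0 , \quad a\in R\otimes\bar\Lambda L , \quad n\ge0 .
\end{equation}

\begin{theorem}
  \label{PBW}
  Let $L$ be an \Linf-algebra. Then $\delta$ is injective on $W$, we
  have $W\cap\delta W=0$, and the map
  \begin{equation*}
    SL\otimes T(W\oplus\delta W)\longrightarrow\Omega CL , \qquad
    b\otimes w_1\otimes\cdots\otimes w_k\mapsto g(b)w_1\cdots w_k ,
  \end{equation*}
  is an isomorphism of dg coalgebras, natural for strict morphisms.
\end{theorem}
\begin{proof}
  Let $Y=W\oplus s^{-1}W$ be the contractible complex with
  differential $w\mapsto s^{-1}w$. Define $j:Y\to A$ by $jw=w$ and
  $j(s^{-1}w)=\delta w$. The image of $j$ is primitive, so the induced
  map $SL\otimes TY\to A$ is a morphism of dg coalgebras. We must show
  that it is bijective. It preserves the increasing filtration by
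  weight, and its associated graded map is obtained by replacing
  $\delta$ by $\delta_0+d$. We may therefore assume that $\mu=0$.

  Let $f_0:A\to SL$ be the morphism of algebras that is the identity
  on $V_1$ and vanishes on $V_k$ for $k\ge2$, and let $I$ be its
  kernel. We have $A=g(SL)\oplus I$ and $f_0\delta_0=0$, and hence
  $jY\subset I$. Define
  \begin{equation*}
    \pi:V\otimes A\to\bar\Lambda L\otimes SL , \qquad
    \pi(\<a\>b)=a\otimes f_0(b) .
  \end{equation*}
  This map is surjective, with kernel $V\otimes I$. On $V\otimes A$,
  the map $f_0$ is the component of $\partial\pi$ in
  $\Lambda_0L\otimes SL$. Thus we have an exact sequence
  \begin{equation*}
    0\longrightarrow V\otimes I\longrightarrow I
    \stackrel{\pi}{\longrightarrow} Q\longrightarrow0 .
  \end{equation*}

  For $a\in\Lambda_{\ge2}L$ and $k>0$, the map $\pi$ kills
  $x^k\<a\>g(e^x)$. Hence $\pi\chi=1$, and $\pi$ maps $W$
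  isomorphically onto $N$. Next, for $b\in A$,
  \begin{equation*}
    \pi\delta_0(\theta(y)b)=-(e^{sy}-1)\otimes yf_0(b) , \qquad
    \partial\pi(\theta(y)b)=e^{sy}\otimes yf_0(b) .
  \end{equation*}
  So $\pi\delta_0=-\partial\pi$ modulo $\Lambda_0L\otimes SL$, and
  equality holds on $I$. Since $dW\subset W$, we have
  $\pi j(s^{-1}w)\equiv-\partial\pi w$ modulo $N$. By \eqref{Q}, the
  map $\pi j:Y\to Q$ is bijective.

  It follows that $j$ is injective and $I=jY\oplus(V\otimes I)$.
  Substitute this equation into itself repeatedly. The process stops
  in each weight, and shows that multiplication $A\otimes Y\to I$ is
  bijective. Thus $A=g(SL)\oplus(A\otimes Y)$. Iterating this equation
  in the same way gives $A=SL\otimes TY$.
\end{proof}

In particular, for every \Linf-algebra,
\begin{equation*}
  A=g(SL)\oplus(A\otimes W)\oplus(A\otimes\delta W) .
\end{equation*}
Let $f:A\to SL$ be the projection to the first summand. Define $h$ to
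be zero on the first two summands, and put
$h(b\,\delta w)=(-1)^{|b|}bw$ on the third.

\begin{corollary}
  \label{contraction}
  The maps $f$, $g$ and $h$ form a natural contraction:
  \begin{equation*}
    fg=1 , \qquad \delta h+h\delta=1-gf , \qquad fh=0 , \quad hg=0 , \quad h^2=0 .
  \end{equation*}
  Both $f$ and $g$ are morphisms of dg coalgebras. The kernel of $f$
  is a dg left ideal, and $h(bc)=(-1)^{|b|}b\,hc$ for $b\in A$ and
  $c\in\ker f$.
\end{corollary}
\begin{proof}
  Under the isomorphism of Theorem~\ref{PBW}, $f$ is the tensor
  product of the identity with the counit. The remaining assertions
  follow from the formulas
  $\delta(bw)=(\delta b)w+(-1)^{|b|}b\,\delta w$ and
  $\delta(b\,\delta w)=(\delta b)\,\delta w$.
\end{proof}

Thus $SL=A/\ker f$ is a dg left $A$-module, with action
$b\cdot c=f(b\,gc)$, and $f(b)=b\cdot1$. We will make repeated use of
the equations
\begin{equation}
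  \label{onJ}
  fb=0 , \qquad hb=0 , \qquad h\delta b=b , \qquad b\in J .
\end{equation}

\section{The Campbell--Hausdorff product of an \Linf-algebra}

Each differential equation in this section has a unique solution
polynomial in $t$, by Picard iteration and the nilpotence of $\m$.

Let $z\in\g^0$, and let $y\in\g^1$ be a Maurer--Cartan element. The
gauge flow $\phi(t)\in\g^1$ and its holonomy $u(t)\in(R\otimes A)^0$
are defined by
\begin{equation}
  \label{gauge}
  \dot\phi=-dz-q'(\phi)z , \quad \phi(0)=y , \qquad\quad
  \dot u=\bigl(\theta'(\phi)z\bigr)u , \quad u(0)=1 .
\end{equation}
Write $z\cdot y=\phi(1)$ and $u(z,y)=u(1)$. Over the test algebra
$\Omega_1\otimes R$, we have
\begin{equation}
  \label{curvature}
  F(\phi-dt\,z)=F(\phi(t))+dt\,\bigl(\dot\phi+dz+q'(\phi)z\bigr)
\end{equation}
for any polynomial path $\phi$, where $F(\phi(t))$ is computed at
fixed $t$.

\begin{lemma}
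  \label{holonomy}
  The element $\phi(t)$ is Maurer--Cartan, and
  \begin{equation*}
    \delta u(t)=u(t)\theta(y)-\theta(\phi(t))u(t) , \qquad
    u(t)\equiv g(e^{tz}) \pmod{R[t]\otimes J} .
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\alpha=\phi-dt\,z$. By \eqref{curvature}, the coefficient of
  $dt$ in the Bianchi identity \eqref{Bianchi} for $\alpha$ is a
  homogeneous linear differential equation for $F(\phi(t))$. Hence
  $F(\phi(t))=0$ and $F(\alpha)=0$.

  Put $a=\theta'(\phi)z$, so that $\theta(\alpha)=\theta(\phi)-dt\,a$.
  The coefficient of $dt$ in \eqref{delta} is
  \begin{equation*}
    \frac{d}{dt}\theta(\phi)+\delta a+\theta(\phi)a-a\theta(\phi)=0 .
  \end{equation*}
  It follows that $D=\delta u+\theta(\phi)u-u\theta(y)$ satisfies
  $\dot D=aD$ and $D(0)=0$, so $D=0$.

  Finally, by \eqref{J},
  \begin{equation*}
    \frac{d}{dt}\bigl(u^{-1}g(e^{tz})\bigr)
    =-u^{-1}\<z\wedge(e^{s\phi}-1)\>\,g(e^{tz})\in R[t]\otimes J .
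  \end{equation*}
  Integrate, and multiply on the left by $u$.
\end{proof}

For $x\in\g^0$ and $v\in\g^1$, let $\Phi(x,v)=\phi(1)$, where
\begin{equation}
  \label{Phi}
  \dot\phi=v-q'(\phi)x , \qquad \phi(0)=0 .
\end{equation}
We have $\Phi(x,0)=0$, and $\Phi(x,v)-v$ is a sum of terms of order at
least two in $(x,v)$. So $v\mapsto\Phi(x,v)$ is a bijection of $\g^1$.
Put
\begin{equation*}
  \omega(x)=x\cdot0=\Phi(x,-dx) .
\end{equation*}
This is a Maurer--Cartan element, and it vanishes if and only if
$dx=0$.

Let $E_x$ be the derivative of $\Phi(x,v)$ with respect to $v$, at
$v=-dx$. It is an $R$-linear endomorphism of $R\otimes L$ of degree
$0$, congruent to $1$ modulo $\m$. Define the \emph{Campbell--Hausdorff
product} $z*x$ of $z,x\in\g^0$ to be the value at $t=1$ of the
solution of
\begin{equation}
  \label{CH}
  \dot x_t=E_{x_t}^{-1}z , \qquad x_0=x .
\end{equation}
If $L$ is a dg Lie algebra, then $E_x=(e^{\ad(x)}-1)/\ad(x)$, and
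\eqref{CH} is the classical equation for $\log(e^{tz}e^x)$.

In the next proposition, $x_t$ is the solution of \eqref{CH}, and
$\phi(t)$ and $u(t)$ are the solutions of \eqref{gauge} with
$y=\omega(x)$. They are polynomials, so we may substitute for $t$ any
element of $R^0$, whether or not it is a cocycle.

\begin{proposition}
  \label{star}
  Let $z,x\in\g^0$ and $r,r'\in R^0$.
  \begin{enumerate}
  \item[1)] $0*x=x*0=x$.
  \item[2)] $\omega(z*x)=z\cdot\omega(x)$.
  \item[3)] $(rz)*x=x_r$, and $(rz)*((r'z)*x)=((r+r')z)*x$.
  \item[4)] $u(rz,\omega(x_{r'}))=u(r+r')u(r')^{-1}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Clearly $0*x=x$. Adjoin to $R$ a variable $\eta$ of degree $1$. By
  \eqref{alt}, replacing $v$ by $v+\eta x$ in \eqref{Phi} replaces
  $\phi$ by $\phi+t\eta x$. Hence $E_xx=x$. Applying this to $tz$, we
  see that $x_t=tz$ solves \eqref{CH} with $x_0=0$. This proves 1).

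  A polynomial path $x_t$ may be regarded as a single element
  $\mathbf{x}$ over $\Omega_1\otimes R$, with
  $d\mathbf{x}=dx_t+dt\,\dot x_t$. By the definition of $E_x$,
  \begin{equation*}
    \omega(\mathbf{x})=\omega(x_t)-dt\,E_{x_t}\dot x_t .
  \end{equation*}
  So \eqref{CH} says that the coefficient of $dt$ in
  $\omega(\mathbf{x})$ is $-z$. As $\omega(\mathbf{x})$ is
  Maurer--Cartan, \eqref{curvature} shows that $\omega(x_t)=\phi(t)$.
  This proves 2).

  The substitution $t\mapsto r'+rt$ defines an endomorphism of the
  test algebra $\Omega_1\otimes R$. It takes
  $\omega(\mathbf{x})=\phi-dt\,z$ to
  \begin{equation*}
    \bigl(\phi(r'+rt)-(dr'+t\,dr)z\bigr)-dt\,rz .
  \end{equation*}
  Hence $x_{r'+rt}$ solves \eqref{CH} for $rz$, with initial value
  $x_{r'}$. Thus $(rz)*x_{r'}=x_{r+r'}$, which implies 3). The
  expression in parentheses is the gauge flow of $rz$ starting at
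  $\omega(x_{r'})$. By \eqref{alt}, its holonomy is
  $u(r'+rt)u(r')^{-1}$, which proves 4).
\end{proof}

We can now write down the contraction of Corollary~\ref{contraction}.

\begin{theorem}
  \label{explicit}
  Let $x\in\g^0$ and $y\in\g^1$. Let $v$ be the solution of
  $\Phi(x,v)=y$, and let $\phi$ be the path \eqref{Phi}. Then
  $\theta(y)\cdot e^x=v\,e^x$, and
  \begin{equation*}
    h\bigl(\theta(y)g(e^x)\bigr)=g(e^x)-\sum_{k=0}^\infty\;
    \int_{1\ge t_1\ge\cdots\ge t_k\ge0}
    \<x\wedge e^{s\phi(t_1)}|\ldots|x\wedge e^{s\phi(t_k)}\> \,dt_1\cdots dt_k .
  \end{equation*}
  These formulas determine $f$ and $h$ on all of $\Omega CL$: for
  $b_1,\ldots,b_k\in V$,
  \begin{align*}
    f(b_1\cdots b_k) &= b_1\cdot(b_2\cdot(\cdots(b_k\cdot1))) , \\
    h(b_1\cdots b_k) &= \sum_{i=1}^k(-1)^{|b_1|+\cdots+|b_{i-1}|}\,
    b_1\cdots b_{i-1}\,h\bigl(b_i\,gf(b_{i+1}\cdots b_k)\bigr) .
  \end{align*}
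\end{theorem}
\begin{proof}
  Suppose first that $v=-dx$. The sum of iterated integrals is then
  $u=u(x,0)$. By Lemma~\ref{holonomy}, we have $\delta u=-\theta(y)u$
  and $u=g(e^x)+b$, with $b\in R\otimes J$. Using \eqref{onJ}, we
  obtain
  \begin{align*}
    \theta(y)\cdot e^x &= f(\theta(y)u)=-f\delta u=-d(e^x)=v\,e^x , \\
    h\bigl(\theta(y)g(e^x)\bigr) &= h(\theta(y)u)=-h\delta u=-b=g(e^x)-u .
  \end{align*}

  The two identities to be proved do not involve the differential of
  $R$, and are preserved by morphisms of graded algebras. So we may
  assume that $R$ is a truncation of the free graded commutative
  algebra on the components of $x$ and $v$, taken in a basis of a
  finite-dimensional subcomplex of $L$. This algebra has a
  differential for which $dx=-v$ and $dv=0$, and we are back in the
  first case.

  The formula for $f$ holds because $f$ is a morphism of modules. The
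  formula for $h$ follows by induction from
  $h(bc)=h(b\,gfc)+(-1)^{|b|}b\,hc$, which is
  Corollary~\ref{contraction} applied to $c-gfc$.
\end{proof}

The classical theorem is a special case.

\begin{corollary}
  \label{classical}
  If $L$ is a dg Lie algebra, symmetrization $SL\to UL$ is an
  isomorphism of dg coalgebras. It identifies $f$ with the morphism of
  dg algebras $p:\Omega CL\to UL$ defined by $p\theta(y)=y$.
\end{corollary}
\begin{proof}
  The morphism $p$ kills $W$ and $\delta W$, so $p=pgf$. Hence the
  symmetrization $pg$ is surjective. Since $\Phi(x,v)$ is linear in
  $v$, Theorem~\ref{explicit} shows that $V_k$ acts by zero on $SL$
  for $k\ge2$, and therefore so does $\delta V_2$. These subspaces
  generate the ideal $\ker p$. Thus $SL$ is a $UL$-module, and
  $b\mapsto b\cdot1$ is a left inverse of $pg$.
\end{proof}

\section{The products of the enveloping algebra}

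We follow the sign conventions of \cite{Keller} for \Ainf-algebras and
their morphisms. The homotopy transfer theorem
\cite{Kadeishvili,GLS,Merkulov} states that for a contraction of a dg
algebra with product $m$, the formulas
\begin{equation*}
  g_1=g , \qquad \lambda_n=\sum_{i+j=n}(-1)^{i-1}m(g_i\otimes g_j) , \qquad
  g_n=-h\lambda_n , \quad m_n=f\lambda_n \quad (n\ge2)
\end{equation*}
define an \Ainf-structure $(m_n)$ on the retract, and an \Ainf{}
quasi-isomorphism $(g_n)$ to the dg algebra.

Apply this to Corollary~\ref{contraction}. For $j\ge2$, the image of
$g_j$ lies in the left ideal $J$, which is killed by $f$ and $h$. So a
single term survives:
\begin{equation}
  \label{comb}
  g_n=(-1)^{n-1}h\,m(g_{n-1}\otimes g) , \qquad
  m_n=(-1)^nf\,m(g_{n-1}\otimes g) .
\end{equation}
This \Ainf-structure on $SL$ is isomorphic to those of
\cite{Baranovsky,Getzler}. Indeed, each of those receives an
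\Ainf-morphism from $A$ whose linear term is a left inverse of $g$,
and the composite with $(g_n)$ has linear term the identity.

To solve \eqref{comb}, we study holonomy along broken paths. Iterated
products are always bracketed from the right:
$z_1*\cdots*z_n=z_1*(z_2*\cdots*z_n)$. For a word $(z_1,\ldots,z_n)$
in $\g^0$, put $y_n=0$ and $y_{i-1}=z_i\cdot y_i$, and define
\begin{equation*}
  \hol(z_1,\ldots,z_n)=u(z_1,y_1)\cdots u(z_n,y_n) .
\end{equation*}
By Proposition~\ref{star}, we have $y_{i-1}=\omega(z_i*\cdots*z_n)$.
Call the word \emph{closed} if $y_0=0$, or equivalently, if
$z_1*\cdots*z_n$ is a cocycle. By Lemma~\ref{holonomy}, the holonomy
of a closed word is a cocycle. If $z$ is a cocycle, then
$\hol(z)=g(e^z)$. Deleting a letter $0$ changes neither the product of
a word nor its holonomy.

\begin{lemma}
  \label{cut}
  Let $(z_1,\ldots,z_n)$ be a closed word. For $1\le i<n$, define over
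  $\Omega_1\otimes R$ the element
  \begin{equation*}
    H_i=\hol\bigl(z_1,\ldots,z_{i-1},(1-t)z_i,(tz_i)*z_{i+1}*\cdots*z_n\bigr) .
  \end{equation*}
  Then
  \begin{equation*}
    f\hol(z_1,\ldots,z_n)=e^{z_1*\cdots*z_n} , \qquad
    h\hol(z_1,\ldots,z_n)=-\sum_{i=1}^{n-1}\int_0^1H_i .
  \end{equation*}
\end{lemma}
\begin{proof}
  Use the notation of Proposition~\ref{star}, with $z=z_i$ and
  $x=z_{i+1}*\cdots*z_n$. By part 3), $(tz_i)*x=\mathbf{x}$ and
  $((1-t)z_i)*\mathbf{x}=z_i*x$. So the word defining $H_i$ is closed,
  and $H_i$ is a cocycle over $\Omega_1\otimes R$. By part 4),
  \begin{equation*}
    H_i=u(z_1,y_1)\cdots u(z_{i-1},y_{i-1})\;u(1)u(t)^{-1}\;u(\mathbf{x},0) .
  \end{equation*}
  Only the last factor involves $dt$. By Lemma~\ref{holonomy}, this
  factor is congruent modulo $\Omega_1\otimes R\otimes J$ to
  $g(e^{x_t})$, which does not involve $dt$. Hence $\int_0^1H_i$ lies
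  in $R\otimes J$.

  For $0\le i<n$, put $U_i=\hol(z_1,\ldots,z_i,z_{i+1}*\cdots*z_n)$.
  The values of $H_i$ at $t=0$ and $t=1$ are $U_i$ and $U_{i-1}$, so
  $\delta\int_0^1H_i=U_{i-1}-U_i$. Summing over $i$, we find that
  \begin{equation*}
    \hol(z_1,\ldots,z_n)=g\bigl(e^{z_1*\cdots*z_n}\bigr)
    -\delta\sum_{i=1}^{n-1}\int_0^1H_i .
  \end{equation*}
  Now apply \eqref{onJ}.
\end{proof}

Consider the polytope
\begin{equation*}
  P_n=\bigl\{(t_1,\ldots,t_n)\in\R_{\ge0}^n \bigm|
  t_1+\cdots+t_j\le j-1 \text{ for } 1\le j\le n\bigr\} ,
\end{equation*}
and its face $K_n$ on which $t_1+\cdots+t_n=n-1$. The $K_n$ form a
non-symmetric operad, with compositions $K_k\times K_l\to K_{k+l-1}$
given by
\begin{equation*}
  t\circ_it'=(t_1,\ldots,t_{i-1},t'_1,\ldots,t'_{l-1},t'_l+t_i,t_{i+1},\ldots,t_k) .
\end{equation*}
This is Stasheff's operad of associahedra, as realized in
\cite{IM,Iwase}. For $n\ge2$, forgetting $t_n$ identifies $K_n$ with
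$P_{n-1}$. Orient $P_n$ by $dt_n\wedge\cdots\wedge dt_2$, and $K_n$ by
this identification.

Let $\Omega(P)$ be the dg algebra of forms on a polytope $P$ that are
piecewise polynomial, with coefficients in $\F$, on some rational
polyhedral subdivision. Integration of such forms is defined over
$\F$. We write forms to the left of their coefficients.

A point of $P_n$ is a list of instructions for $n$ registers. At step
$j$, we withdraw a total amount $t_j$ from registers $1,\ldots,j-1$,
drawing on a register only when all later ones are empty. We then put
one unit in register $j$. Let $c_{ij}$ be the amount withdrawn from
register $i$ at step $j$, and $r_{ij}$ the amount that remains. In
formulas, $r_{jj}=1$, and for $i<j$,
\begin{equation*}
  c_{ij}=\min\Bigl\{r_{i,j-1},\;t_j-\sum_{i<k<j}c_{kj}\Bigr\} , \qquad
  r_{ij}=r_{i,j-1}-c_{ij} .
\end{equation*}
These are continuous piecewise linear functions of $t_1,\ldots,t_j$.
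The inequalities defining $P_n$ say that each withdrawal can be met,
so that $\sum_ic_{ij}=t_j$.

Given cocycles $x_1,\ldots,x_n\in\g^0$, define over the test algebra
$\Omega(P_n)\otimes R$ the elements $X_1=x_1$ and
\begin{equation*}
  X_j=(c_{1j}X_1)*(c_{2j}X_2)*\cdots*(c_{j-1,j}X_{j-1})*x_j .
\end{equation*}
Put
\begin{equation*}
  Z_n=X_n|_{K_n} , \qquad G_n=\hol(r_{1n}X_1,\ldots,r_{nn}X_n) .
\end{equation*}
For $n=2$ and $n=3$, this gives the formulas for $Z_n$ in the
introduction.

\begin{theorem}
  \label{products}
  The element $Z_n$ is a cocycle. The products of the enveloping
  algebra, for $n\ge2$, and the components of its quasi-isomorphism to
  $\Omega CL$, for $n\ge1$, are
  \begin{equation*}
    m_n\bigl(e^{x_1},\ldots,e^{x_n}\bigr)=(-1)^n\int_{K_n}e^{Z_n} , \qquad
    g_n\bigl(e^{x_1},\ldots,e^{x_n}\bigr)=\int_{P_n}G_n .
  \end{equation*}
\end{theorem}
\begin{proof}
  We argue by induction on $n$, proving at the same time that the word
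  defining $G_n$ is closed. For $n=1$, we have $G_1=g(e^{x_1})$.

  Let $n\ge2$. Over $\Omega(P_{n-1})\otimes R$, put $z_i=r_{i,n-1}X_i$
  for $i<n$, and $z_n=x_n$. The word $(z_1,\ldots,z_{n-1})$ is closed,
  and $\omega(x_n)=0$. So $(z_1,\ldots,z_n)$ is closed, with holonomy
  $G_{n-1}\,g(e^{x_n})$. On $K_n$, step $n$ empties all earlier
  registers, so $Z_n=z_1*\cdots*z_n$. This is a cocycle, and the
  formula for $m_n$ follows from \eqref{comb} and Lemma~\ref{cut}.

  Subdivide $P_{n-1}$ so that the $r_{i,n-1}$ are affine and the $X_i$
  are polynomial on each cell. The part of $P_n$ lying over a cell is
  cut into slabs, indexed by $1\le i<n$ and parametrized by
  \begin{equation*}
    t_n=t\,r_{i,n-1}+\sum_{i<k<n}r_{k,n-1} , \qquad 0\le t\le1 .
  \end{equation*}
  On the $i$th slab, the word defining $G_n$ is, after deleting zeros,
  \begin{equation*}
    \bigl(z_1,\ldots,z_{i-1},\,r_{in}X_i,\,(c_{in}X_i)*z_{i+1}*\cdots*z_n\bigr) .
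  \end{equation*}
  Since $r_{in}+c_{in}=r_{i,n-1}$, Proposition~\ref{star} shows that
  its product is $z_1*\cdots*z_n$. Hence it is closed. In terms of the
  parameter $t$, we have $c_{in}X_i=tz_i$ and $r_{in}X_i=(1-t)z_i$, so
  $G_n$ pulls back to $H_i$. (If $r_{i,n-1}$ vanishes on the cell, the
  slab is degenerate and $\int_0^1H_i=0$.) By Lemma~\ref{cut},
  \begin{align*}
    \int_{P_n}G_n=\int_{P_{n-1}}\sum_{i=1}^{n-1}\int_0^1H_i
    &=-\int_{P_{n-1}}h\bigl(G_{n-1}\,g(e^{x_n})\bigr) \\
    &=(-1)^{n-1}h\int_{P_{n-1}}G_{n-1}\,g(e^{x_n}) ,
  \end{align*}
  because integration over $P_{n-1}$ has degree $2-n$. By \eqref{comb}
  and the induction hypothesis, this equals
  $g_n(e^{x_1},\ldots,e^{x_n})$.
\end{proof}

\section{The Hopf structure of the enveloping algebra}

Since $Z_n$ is a cocycle and is natural in $R$, there is a unique
morphism of complexes
\begin{equation*}
  M_n:(SL)^{\otimes n}\to\Omega(K_n)\otimes SL , \qquad
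  M_n\bigl(e^{x_1},\ldots,e^{x_n}\bigr)=e^{Z_n} .
\end{equation*}
Theorem~\ref{products} says that $m_n=(-1)^n\int_{K_n}M_n$. The first
two parts of the next theorem express that $SL$ is an algebra over the
operad of associahedra in cocommutative dg coalgebras.

\begin{theorem}
  \label{Hopf}
  The maps $M_n$ are natural for strict morphisms, and have the
  following properties.
  \begin{enumerate}
  \item[1)] The $\Omega(K_n)$-linear extension of $M_n$ is a morphism
    of dg coalgebras over $\Omega(K_n)$.
  \item[2)] The map $M_1$ is the identity, and the pullback of
    $M_{k+l-1}$ along $\circ_i:K_k\times K_l\to K_{k+l-1}$ is
    $M_k(1^{\otimes i-1}\otimes M_l\otimes1^{\otimes k-i})$.
  \item[3)] The map $M_n$ of $L\oplus L'$ is the tensor product over
    $\Omega(K_n)$ of those of $L$ and $L'$.
  \item[4)] The element $1$ is a strict unit for $(m_n)$, and
    $e^x\mapsto e^{-x}$ is an antipode for $m_2$.
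  \item[5)] The brackets are recovered from the products on primitive
    elements:
    \begin{equation*}
      \frac{1}{n!}[y,\ldots,y]=(-1)^{\binom{n-1}{2}}m_n(y,\ldots,y) ,
      \qquad y\in\g^1 , \quad n\ge2 .
    \end{equation*}
  \item[6)] If $L$ is a dg Lie algebra, then $m_n=0$ for $n>2$, and
    symmetrization identifies $m_2$ with the product of $UL$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part 1) holds because $e^{Z_n}$ is group-like. Naturality and part
  3) hold because $*$ is natural, and is computed componentwise in a
  direct sum.

  For 2), follow the instructions $t\circ_it'$. The first $i-1$ steps
  are those of $t$. Since $t'_1+\cdots+t'_j\le j-1$, steps
  $i,\ldots,i+l-2$ leave the first $i-1$ registers untouched, and
  reproduce the first $l-1$ steps of $t'$ on $x_i,\ldots,x_{i+l-2}$.
  At step $i+l-1$, the withdrawal of $t'_l$ exactly empties registers
  $i,\ldots,i+l-2$, and turns $x_{i+l-1}$ into
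  $Z_l(x_i,\ldots,x_{i+l-1})$. The further withdrawal of $t_i$ is step
  $i$ of $t$, applied to this element. The empty registers play no
  further role, since $0*x=x$. Hence $Z_{k+l-1}$ pulls back to
  $Z_k(x_1,\ldots,Z_l(x_i,\ldots,x_{i+l-1}),\ldots,x_{k+l-1})$.

  For 4), formula \eqref{comb} shows that $1$ is a unit for $m_2$.
  Together with $hg=0$, $h^2=0$ and $fh=0$, it shows by induction that
  $g_n$ for $n\ge2$, and $m_n$ for $n\ge3$, vanish when an argument
  equals $1$. Proposition~\ref{star} gives $x*(-x)=(-x)*x=0$.

  For 5), recall that $V_k\subset J$ for $k\ge2$. So $h$ vanishes on
  $V$, and $\theta(y)^2\equiv\theta(y)y$ modulo $R\otimes J$. Applying
  $h$ and $f$ to \eqref{delta}, we obtain
  \begin{equation*}
    \theta(y)=y-h(\theta(y)y) , \qquad q(y)=f(\theta(y)y) .
  \end{equation*}
  Comparing the first equation with \eqref{comb}, we see by induction
  that the term of order $n$ in $\theta(y)$ is
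  $(-1)^{\binom{n-1}{2}}g_n(y,\ldots,y)$. The second equation then
  gives the result.

  Part 6) follows from \eqref{comb} and Corollary~\ref{classical},
  since $f$ is then multiplicative and $fg_n=0$ for $n\ge2$.
\end{proof}

\section{Two obstructions}

We first show that the differential forms in Theorem~\ref{Hopf} cannot
be replaced by cellular cochains. A \emph{diagonal} is a morphism from
the non-symmetric dg operad $A_\infty$ to its tensor square that takes
$m_2$ to $m_2\otimes m_2$. Each diagonal defines a tensor product of
\Ainf-algebras. The following result is related to the theorem of
Markl and Shnider \cite{MS} that no diagonal is coassociative. It
applies, for example, to the free \Linf-algebra on three cocycles of
degree $0$.

\begin{proposition}
  Suppose that the Jacobi identity fails for three cocycles in $L^0$.
  Consider any \Ainf-structure on the complex $SL$ such that the
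  commutator of $m_2$ restricts to the bracket on $L^0$. There is no
  diagonal for which the coproduct $\Delta:SL\to SL\otimes SL$ is a
  strict morphism.
\end{proposition}
\begin{proof}
  Suppose that there is one. The Jacobiator is an alternating sum of
  associators, so there are cocycles $v_1,v_2,v_3\in L^0$ whose
  associator is non-zero. Over $\F[[\xi_1,\xi_2,\xi_3]]$, put
  $e_i=e^{\xi_iv_i}$, and
  \begin{equation*}
    P=m_2(m_2(e_1,e_2),e_3) , \quad P'=m_2(e_1,m_2(e_2,e_3)) , \quad
    T=m_3(e_1,e_2,e_3) .
  \end{equation*}
  Then $dT=P'-P\ne0$, and $\Delta P=P\otimes P$ and
  $\Delta P'=P'\otimes P'$. Because a diagonal commutes with the
  differential, its value on $m_3$ is determined by a scalar $c$, and
  \begin{equation*}
    \Delta T=T\otimes\bigl(cP+(1-c)P'\bigr)+\bigl((1-c)P+cP'\bigr)\otimes T .
  \end{equation*}
  A tensor product of non-zero power series is non-zero, so
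  cocommutativity forces $c=\frac12$. The component of
  $(\Delta\otimes1)\Delta T=(1\otimes\Delta)\Delta T$ in degrees
  $(-1,0,0)$ then reads $T\otimes(P-P')\otimes(P-P')=0$, a
  contradiction.
\end{proof}

We turn to functoriality. An \Linf-morphism $\varphi:L\to L'$ is a
morphism of dg coalgebras $CL\to CL'$ preserving $1$. Equivalently, it
is a series $\varphi(y)$ without constant term such that
$F(\varphi(y))=\varphi'(y)F(y)$, and composition is substitution. It
induces an \Ainf-morphism of enveloping algebras, and this
construction preserves composition up to homotopy \cite{Baranovsky}.
We now show that the homotopy cannot be removed. Robert-Nicoud and
Vallette \cite{RV} prove a result of a similar kind for universal
formulas in the integration of \Linf-algebras. We make no assumption
that the functor is given by universal formulas.

\begin{theorem}
  \label{nofunctor}
  Consider the category of dg Lie algebras of dimension at most four
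  and \Linf-morphisms. There is no functor $\mathcal{U}$ from this
  category to the category of \Ainf-algebras and \Ainf-morphisms such
  that $\mathcal{U}L=UL$ for all $L$, and $\mathcal{U}\varphi=U\varphi$
  for all strict morphisms $\varphi$.
\end{theorem}
\begin{proof}
  Suppose that $\mathcal{U}$ exists. Let $L$ be abelian with zero
  differential, with basis $a,b$ in degree $0$ and $w_1,w_2$ in degree
  $-1$, and let $H=L^0$. Denote by $\alpha$ and $\beta$ the
  coefficients of $a$ and $b$ in $y\in\g^1$. The series
  \begin{equation*}
    \varphi_i(y)=y+\alpha\beta\,w_i , \qquad i=1,2 ,
  \end{equation*}
  are commuting \Linf-automorphisms of $L$. Let $B_k$ be the
  components of $\mathcal{U}\varphi_1$, and $B'_k$ those of
  $\mathcal{U}\varphi_2$. They act on $UL=SL$.

  The composite of $\varphi_1$ with the inclusion of the line spanned
  by a basis vector is that inclusion. So $B_1$ fixes $1$ and the
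  basis vectors. As the differential vanishes, $B_1$ is
  multiplicative, and hence $B_1=1$. The equation for an
  \Ainf-morphism in arity three becomes
  \begin{equation}
    \label{cocycle}
    B_2(p_1p_2,p_3)-B_2(p_1,p_2p_3)=(-1)^{|p_1|}p_1B_2(p_2,p_3)-B_2(p_1,p_2)p_3 .
  \end{equation}

  Let $(\gamma,\lambda)\in GL(H)\times\F^\times$ act on $L$ by
  $\gamma$ on $H$, by $\det\gamma$ on $w_1$, and by $\lambda$ on
  $w_2$. These strict automorphisms commute with $\varphi_1$, so the
  odd map $B_2$ is equivariant. Considering parity and the action of
  scalars, we see that $B_2$ maps
  \begin{equation*}
    S^iH\otimes S^jH\to w_1\,S^{i+j-2}H , \qquad
    w_2\otimes S^jH\to w_1w_2\,S^{j-2}H .
  \end{equation*}
  By the Clebsch--Gordan rule for $SL_2$, the second map vanishes, and
  the first equals $c_{ij}\,w_1\{-,-\}$ for a scalar $c_{ij}$. Here
  $\{-,-\}$ is the Poisson bracket on $SH$ with $\{a,b\}=1$. Put
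  $c=c_{11}$.

  Applied to $(a,a,b)$ and $(a,b,a)$, equation \eqref{cocycle} gives
  $2c_{21}-c_{12}=c$ and $c_{21}+c_{12}=2c$. Hence $c_{21}=c$. Applying
  \eqref{cocycle} also to $(w_2,a,b)$, we obtain
  \begin{equation*}
    B_2(b,b)=0 , \qquad B_2(a^2,b)=2c\,w_1a , \qquad B_2(w_2a,b)=c\,w_1w_2 .
  \end{equation*}
  The strict automorphism exchanging $w_1$ and $w_2$ conjugates
  $\varphi_1$ to $\varphi_2$. So the same formulas hold for $B'_2$,
  with $w_1$ and $w_2$ exchanged.

  The third component of
  $\mathcal{U}\varphi_1\circ\mathcal{U}\varphi_2$ is
  \begin{equation*}
    B_3+B'_3+B_2(1\otimes B'_2)-B_2(B'_2\otimes1) .
  \end{equation*}
  On $(a^2,b,b)$, the last two terms contribute $-2c^2w_1w_2$. For the
  composite in the other order, they contribute $-2c^2w_2w_1$. The two
  composites are equal, and $w_2w_1=-w_1w_2$. Hence $c=0$.

  We now compute $c$ in another way. Take the complex with basis
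  $a,b,z$ in degree $0$ and $w$ in degree $-1$, with $dw=z$. Let $L_0$
  be this complex with zero bracket. Let $L_1$ be the same complex
  with $[a,b]=-z$, and with $w$ and $z$ central. The series
  $\psi(y)=y+\alpha\beta\,w$ is an \Linf-morphism $L_0\to L_1$, since
  \begin{equation*}
    F(\psi(y))=dy+d(\alpha\beta)w+\alpha\beta\,z+\alpha\beta\,[a,b]
    =dy+d(\alpha\beta)w=\psi'(y)\,dy .
  \end{equation*}
  Let $D_k$ be the components of $\mathcal{U}\psi$. As before, $D_1$
  fixes $a$ and $b$. The equation in arity two gives
  $dD_2(a,b)=D_1(ab)-ab$, and similarly with $a$ and $b$ exchanged.
  Since $a$ and $b$ commute in $UL_0$, it follows that
  \begin{equation*}
    d\bigl(D_2(a,b)-D_2(b,a)\bigr)=-[a,b]=dw .
  \end{equation*}
  The odd part of the complex $UL_1\cong SL_1$ is $w\,\F[a,b,z]$, on
  which $d$ is injective. Hence $D_2(a,b)-D_2(b,a)=w$.

  Let $\pi_i:L_i\to L$ be the strict morphism that fixes $a$ and $b$,
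  takes $w$ to $w_1$, and kills $z$. Then $\pi_1\psi=\varphi_1\pi_0$.
  Applying $\mathcal{U}$, we obtain $B_2(a,b)-B_2(b,a)=w_1$. Thus
  $2c=1$, which contradicts $c=0$.
\end{proof}

The proof uses only the parities of the basis vectors. For any integer
$k$, we may place $a$ and $b$ in degree $2k$, the vectors $w$, $w_1$
and $w_2$ in degree $4k-1$, and $z$ in degree $4k$. So the theorem
also holds for dg Lie algebras concentrated in positive degrees, and
for those concentrated in negative degrees, which model simply
connected rational homotopy types.

\end{document}
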